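\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tU}{\widetilde U}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\pq}{\preccurlyeq}
\newcommand{\Hul}{H^{11}_{\rm ul}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{Asymptotic stability of contact and rarefaction waves for 1-D Navier-Stokes equations under non-periodic, non-decaying perturbations}
\author{Claude}
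\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that periodicity can be removed from the stability theory of oscillatory perturbations for the 1-D full compressible Navier-Stokes equations. A sufficiently spread combination of a viscous contact wave and two rarefaction waves, of arbitrary strengths, is asymptotically stable in the maximum norm under every small smooth perturbation whose primitive is bounded, or grows like a small power. The primitive need not be small. The perturbation itself may also be large, if it is locally close to periodic. In particular, for an open dense set of frequency vectors, a quasi-periodic trigonometric polynomial of arbitrary amplitude decays uniformly. These results appear to be new even for constant states. Since there is no spectral gap, no ansatz is constructed. We control the growth of the energy in sound cones by a Hopf-Cole functional, and prove by a maximum principle that this energy cannot focus.
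\end{abstract}

\section{Introduction}

In Lagrangian coordinates, a viscous and heat-conducting ideal gas on the line obeys the full compressible Navier-Stokes equations
\begin{equation}\label{NS}
\begin{cases}
v_t-u_x=0,\\
u_t+p_x=\mu(\frac{u_x}{v})_x,\qquad\qquad\qquad\qquad x\in\R,\ t>0,\\
E_t+(pu)_x=\kappa(\frac{\theta_x}{v})_x+\mu(\frac{uu_x}{v})_x .
\end{cases}
\end{equation}
The unknowns are the specific volume $v>0$, the velocity $u$ and the temperature $\theta>0$. The coefficients $\mu,\kappa$ are positive constants. With $R>0$ and $\gamma>1$, the pressure, total energy and entropy are
\[
p=\frac{R\theta}{v},\quad E=c_v\theta+\frac{u^2}2,\quad s=c_v\ln\theta+R\ln v,\qquad c_v=\frac R{\gamma-1},\quad c_p=\gamma c_v .
\]
We abbreviate \eqref{NS} as $U_t+f(U)_x=(B(U)U_x)_x$, where $U=(v,u,E)$ ranges over the convex set $\mathcal U=\{v>0,\ E>u^2/2\}$. The Euler system $U_t+f(U)_x=0$ has the characteristic speeds
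\[
\lambda_1=-c,\qquad\lambda_2=0,\qquad\lambda_3=c,\qquad c=\sqrt{\gamma p/v}.
\]
Its Riemann solutions are built from shocks, rarefaction waves and a contact discontinuity. Their viscous counterparts are expected to describe the solutions of \eqref{NS} for large time.

For localized perturbations this expectation has been confirmed in many cases. We refer to \cite{MN,NYZ} for rarefaction waves and to \cite{HMX} for the viscous contact wave. Huang-Li-Matsumura \cite{HLM} treated their combination, and Kang-Vasseur-Wang \cite{KVW} treated generic weak Riemann solutions. Large localized perturbations of weak waves are studied in \cite{HW,LL,WZ}.

Perturbations that persist at infinity are much less understood. Following the work of Glimm-Lax \cite{GL} on periodic solutions, stability under \emph{periodic} perturbations was proved in \cite{XYY} for scalar equations and in \cite{HXY,HY,YY} for the Navier-Stokes equations. Liu-Wang-Xu \cite{LWX}, whose paper is our starting point, proved it for a weak contact wave combined with two weak rarefaction waves, under small periodic perturbations. In these Navier-Stokes results the far fields converge exponentially, by the Poincar\'e inequality on a period. One can then glue them into an ansatz whose error is integrable in time. The closest non-periodic result that we know is due to Chang-Zhao \cite{CZ}. It concerns two shocks of the isentropic system, with quasi-periodic far fields of frequencies $\Omega$ and $\sqrt2\,\Omega$, where $\Omega$ is large.

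In this paper we replace periodicity by a bound on the primitive of the perturbation. Two difficulties arise. First, arbitrarily long waves are present, and they feed energy into the wave pattern for all time. Second, amplitude times wavelength is a Reynolds number. If the primitive is not small, the sound waves therefore steepen into shocks, however small their amplitude is. The problem is then not a perturbation of the linearized one.

Our proof follows the energy $m(t)$ of the perturbation on intervals of length $t$, and allows it to grow. It has two main parts.

The first part shows that a slowly growing energy cannot focus. There are many times at which the gradient is small in $L^2$. Between such times we propagate the amplitude by a maximum principle for corrected Riemann invariants. The barriers are primitives of the energy densities of the other two families, in the spirit of Glimm's interaction functional \cite{Glimm}.

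The second part shows that the energy does grow slowly. For the sound waves we use an exponential functional of the primitive, modelled on Hopf's solution of the Burgers equation \cite{Hopf}. For the entropy wave we show that the heat released by the sound contributes only about $m(\sqrt t)^2$ to $m(t)$.

The rest of the paper is arranged as follows. Section 2 describes the wave profiles and states the main result. Section 3 collects energy inequalities and facts on periodic solutions. The proof is given in Section 4.

\section{Wave profiles and main result}

\subsection{Wave profiles}
We fix end states $U_\pm\in\mathcal U$ whose Riemann solution consists of a 1-rarefaction wave, a contact discontinuity and a 3-rarefaction wave, without vacuum. The intermediate states are $(v^o_\pm,u^o,\theta^o_\pm)$, with common pressure $p^o$. Each wave may have any strength, including zero. Let $\mathcal C\subset\mathcal U$ be the compact curve formed by the two rarefaction curves and the contact segment between them.

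\medskip
{\bf Contact discontinuity.} Let $\Theta=\Theta(x/\sqrt{1+t})$ be the monotone self-similar solution (see \cite{DP}) of
\[
\Theta_t=a_0(\ln\Theta)_{xx},\qquad \Theta(\pm\infty)=\theta^o_\pm,\qquad a_0=\frac{\kappa p^o}{Rc_p}.
\]
The viscous contact wave of \cite{HMX} is
\[
(v^{cd},u^{cd},\theta^{cd})=\Big(\frac{R\Theta}{p^o},\ u^o+\frac{\kappa}{c_p}\frac{\Theta_x}{\Theta},\ \Theta\Big).
\]

{\bf Rarefaction waves.} For $i=1,3$, let $w_-\le w_+$ be the values of $\lambda_i$ at the two ends of the $i$-wave. As in \cite{MN}, solve
\[
w_t+ww_x=0,\qquad w(x,0)=\tfrac12(w_++w_-)+\tfrac12(w_+-w_-)\tanh x .
\]
Let $(v_{r_i},u_{r_i},\theta_{r_i})(x,t)$ be the point of the $i$-rarefaction curve where $\lambda_i=w(x,t)$. This is a smooth solution of the Euler system.

\medskip
{\bf Superposition.} We put
\[
(\tilde v,\tilde u,\tilde\theta)=(v^{cd},u^{cd},\theta^{cd})+\sum_{i=1,3}(v_{r_i},u_{r_i},\theta_{r_i})-(v^o_-,u^o,\theta^o_-)-(v^o_+,u^o,\theta^o_+)
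\]
and $\tU=(\tilde v,\tilde u,c_v\tilde\theta+\tilde u^2/2)$. As $t\to\infty$, $\tU$ approaches the Riemann solution uniformly outside any cone around $x=0$.

\subsection{Main result}
We perturb the wave at the age $\tau\ge0$:
\begin{equation}\label{data}
U(x,0)=\tU(x,\tau)+\phi(x).
\end{equation}
The perturbation belongs to a bounded set $\mathfrak B\subset C_b^\infty(\R;\R^3)$. This means that each derivative is bounded on $\R$, uniformly over $\mathfrak B$. Its primitive satisfies
\begin{equation}\label{prim}
\Big|\int_x^{x'}\phi\Big|\le M(1+|x-x'|)^{\beta/2}\qquad\text{for all }x,x'\in\R .
\end{equation}

Let $\cP$ be a set of smooth $\R^3$-valued functions with a common period and zero averages, compact in the $C^\infty$ topology. We call $\cP$ \emph{admissible} if $\bar U+P(x)\in\mathcal U$ for all $\bar U\in\mathcal C$, $P\in\cP$ and $x\in\R$. This only asks that volume and temperature be positive. The set $\cP=\{0\}$ is admissible. By a smooth solution we mean one whose derivatives are bounded, and whose range is relatively compact in $\mathcal U$, on each finite time interval.

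\begin{Thm}\label{main}
There is an absolute constant $\beta_0\in(0,\frac18)$ with the following property. Let $U_\pm$ be as above, and let $\beta\in(0,\beta_0]$, $M>0$, $\mathfrak B$ and an admissible $\cP$ be arbitrary. For every sufficiently large $\tau$ there is $\varepsilon>0$ such that the following holds. Suppose that $\phi\in\mathfrak B$ satisfies \eqref{prim} and
\begin{equation}\label{near}
\sup_{x_0\in\R}\ \min_{P\in\cP}\ \sup_{|x-x_0|\le1/\varepsilon}|\phi(x)-P(x)|\le\varepsilon .
\end{equation}
Then \eqref{NS}, \eqref{data} has a unique global smooth solution, and for all $t\ge0$,
\begin{gather}
\sup_{x\in\R}|U(x,t)-\tU(x,t+\tau)|\le C(1+t)^{-1/40},\label{rate1}\\
\sup_{x\in\R}\int_x^{x+t}|U(x',t)-\tU(x',t+\tau)|^2dx'\le C(1+t)^{\beta}.\label{rate2}
\end{gather}
\end{Thm}

For $\cP=\{0\}$, condition \eqref{near} reads $\|\phi\|_{L^\infty}\le\varepsilon$. Thus a small perturbation needs no structure beyond \eqref{prim}. Other choices of $\cP$ give large perturbations.

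\begin{Cor}\label{qp}
Let $P:\mathbb T^d\to\R^3$ be a trigonometric polynomial of any amplitude, with zero average and $\mathcal C+P(\mathbb T^d)\subset\mathcal U$. There is an open dense set $\Omega\subset\R^d$ with the following property. For each $\omega\in\Omega$ there is $\tau$ such that the conclusions of Theorem \ref{main} hold for $\phi(x)=P(\omega x+\vartheta)$, for every $\vartheta\in\mathbb T^d$.
\end{Cor}

\begin{Cor}\label{weak}
Fix $U_+$, $\beta$, $M$, $\mathfrak B$ and a set $\cP$ admissible for the constant state $U_+$. There are $\delta_0,\varepsilon>0$ such that Theorem \ref{main} holds with $\tau=0$ whenever the total strength of the waves is at most $\delta_0$.
\end{Cor}

\begin{Rem}
For smooth data, Corollary \ref{weak} contains the stability statement of \cite{LWX}. It also covers the sum of a large periodic function and any small function satisfying \eqref{prim}. No Diophantine or high frequency condition appears in Corollary \ref{qp}. If $U_-=U_+$, the parameter $\tau$ plays no role.
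\end{Rem}

\begin{Rem}
The theorem does not reach all oscillatory perturbations. The constant $\beta_0$ is small, so independent random data, whose primitives grow like $|x|^{1/2}$, are excluded. We do not know whether $\Omega$ contains almost every vector, and we do not treat shocks. No attempt is made to optimize the exponent $1/40$.
\end{Rem}

\section{Preliminaries}

All states lie in a fixed compact convex set $\cK\subset\mathcal U$. The constants $C$, $c_0$ and those in $\ls$ and $O(\cdot)$ may depend on the gas, on $\cK$, on $\beta$, and locally uniformly on $U_\pm$. Further dependence is shown by subscripts or stated. For $L\ge1$ and $x_0\in\R$ we set
\[
\chi(x)=\exp\Big(-\sqrt{1+(x-x_0)^2/L^2}\Big),\qquad\|g\|_\chi^2=\int\chi|g|^2dx .
\]
We also use Kato's uniformly local norms \cite{Kato}, $\|g\|_{H^k_{\rm ul}}=\sup_x\|g\|_{H^k(x,x+1)}$, and write $\p=\p_x$. The perturbation is
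\[
y=U-\tU,\qquad \psi=u-\tilde u,\qquad\zeta=\theta-\tilde\theta,\qquad\pi=p-\tilde p .
\]

\begin{Lem}\label{prof}
Let $t\ge1$ and $\cG=e^{-c_0x^2/t}$. There is $h(x,t)\ge0$ with $\|h\|_{L^1}+\|h\|_{L^\infty}\ls t^{-1}$ such that:

(i) $|\tU_t|+|\p^j\tU|\ls_jt^{-1/2}$ for $j\ge1$, and $\|(\tU_t,\tU_x)\|_{L^2}^2\ls t^{-1/2}$. Also ${\rm dist}(\tU,\mathcal C)\ls t^{-1/2}$.

(ii) $|\tU_x|\ls t^{-1/2}\cG+t^{-1}$, \ $-C\cG/t\le\tilde u_x\le C/t$, \ and \ $|\tU_x|^2+|\tU_{xx}|\ls\cG/t+h$.

(iii) $\tilde v_t=\tilde u_x$ and $|\tU_t+f(\tU)_x-(B(\tU)\tU_x)_x|\le h$.

(iv) For $|x|\le c_0t$, $\tU$ differs from the contact wave by $O(e^{-c_0t})$, together with its derivatives. For $\pm x\ge Ct$ one has $|\tU-U_\pm|\ls e^{-c_0|x|}$.
\end{Lem}

\begin{proof}
These are the usual profile estimates (cf.\ \cite{HLM}), and they need no smallness. In the variable $\xi=x/\sqrt{1+t}$, the function $F=(\ln\Theta)'$ solves $a_0F'=-\xi\Theta F/2$. So all derivatives of $\Theta$ have Gaussian decay. The method of characteristics gives $|\p^jw|\ls_jw_x\le1/t$ and $\|w_{xx}\|_{L^1}\ls1/t$, with exponential tails outside the fan. The fans have nonzero speeds, so all interaction terms are $O(e^{-c_0(|x|+t)})$.
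\end{proof}

\begin{Lem}\label{energy}
Let $U$ be a smooth solution with values in $\cK$.

(i) If $V$ is another one, there is a functional $\mathcal H\simeq\|U-V\|_\chi^2$ with
\[
\mathcal H'\ls\big(L^{-1}+\|V_x\|_{L^\infty}+\|V_x\|_{L^\infty}^2+\|V_{xx}\|_{L^\infty}\big)\mathcal H .
\]

(ii) For $t\ge1$ there is a density $\mathfrak e\simeq|y|^2$ with
\begin{equation}\label{rel}
\mathfrak e_t+c_0(\psi_x^2+\zeta_x^2)\le\p_xO\big(|y|^2+|y||(\psi_x,\zeta_x)|\big)+C\big(t^{-1}\cG|y|^2+h|y|\big).
\end{equation}
There is also a functional $\cE_0\simeq\|y\|_\chi^2+\|(v-\tilde v)_x\|_\chi^2$ with
\[
\cE_0'+c_0\|y_x\|_\chi^2\ls(L^{-1}+t^{-1})\|y\|_\chi^2+t^{-1}.
\]

(iii) Suppose $|U_x|+|U_{xx}|\le b$ and $L\ge1/b$. For $k\ge1$ there is $\cE_k\simeq\|\p^kU\|_\chi^2+\|\p^{k+1}U\|_\chi^2$ with
\[
\cE_k'+c_0\|\p^{k+1}U\|_\chi^2\ls b\|\p^{k+1}U\|_\chi^2+\sum_{j=1}^kb^{k+1-j}\|\p^jU\|_\chi^2 .
\]
Here the constants depend also on $k$ and on an upper bound for $b$.
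\end{Lem}

\begin{proof}
(i) Take $\mathcal H=\int\chi\,\eta(U|V)$, where $\eta(U|V)$ is the relative entropy of $\eta=-s$. In its balance law, the convective source is $O(|V_x||U-V|^2)$. The viscous terms are
\[
(\eta'(U)-\eta'(V))\cdot(B(U)U_x-B(V)V_x)_x+O\big((|V_{xx}|+|V_x|^2)|U-V|^2\big).
\]
Integrate the first one by parts. It involves only derivatives of $u/\theta$ and $1/\theta$, and is coercive in their differences. Since $|\chi'|\le\chi/L$, Young's inequality gives (i).

(ii) Let $\Phi(r)=r-1-\ln r$ and $\mathfrak e=\frac12\psi^2+R\tilde\theta\Phi(v/\tilde v)+c_v\tilde\theta\Phi(\theta/\tilde\theta)$. The usual computation (see \cite{HLM,NYZ}) gives
\begin{multline*}
\mathfrak e_t+\tilde p\tilde u_x\Big(\Phi\big(\tfrac p{\tilde p}\big)+\gamma\Phi\big(\tfrac v{\tilde v}\big)\Big)+\frac{\tilde\theta}{v\theta}\Big(\mu\psi_x^2+\frac{\kappa\zeta_x^2}\theta\Big)=\p_xO\big(|y|^2+|y||(\psi_x,\zeta_x)|\big)\\
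+O\big((|\tU_x|^2+|\tU_{xx}|)|y|^2+|\tU_x||y||(\psi_x,\zeta_x)|+h|y|\big).
\end{multline*}
Together with Lemma \ref{prof}, this proves \eqref{rel}. Next, $\xi=\mu(\ln v-\ln\tilde v)_x$ satisfies
\[
(\xi-\psi)_t=\pi_x+O(h)=-p\xi/\mu+O(|\zeta_x|+|\tU_x||y|+h).
\]
Multiply by $\chi\xi$, and integrate $\chi\psi\xi_t$ by parts, using $\xi_t=\mu(u_x/v-\tilde u_x/\tilde v)_x$. The claim follows for $\cE_0=\int\chi\big(\mathfrak e+\epsilon(\xi^2/2-\psi\xi)\big)$ with $\epsilon$ small.

(iii) This is Kawashima's estimate \cite{Kaw}, with the powers of $b$ recorded. Apply $\p^j$, $j=k,k+1$, to the equations for $v$, $u$, $c_v\theta$. Multiply by $\chi(p/v)\p^jv$, $\chi\p^ju$, $\chi\p^j\theta/\theta$ respectively. The principal convective terms cancel, and we gain $\|\p^{j+1}(u,\theta)\|_\chi^2$. Subtracting a small multiple of $\int\chi\,\p^ku\,\p^{k+1}v$ from the functional, we also gain $\|\p^{k+1}v\|_\chi^2$. The first derivatives of the multipliers and of $\ln\chi$ are $O(b)$. The commutators contain products with $r\ge2$ factors. The Gagliardo-Nirenberg inequality on intervals of length $L$ bounds them by
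\[
\|\p^{i_1}U_x\cdots\p^{i_r}U_x\|_\chi\ls b^{r-1}\big(\|\p^nU_x\|_\chi+L^{-n}\|U_x\|_\chi\big),\qquad n=i_1+\dots+i_r .
\]
After one integration by parts in the viscous terms, Young's inequality gives (iii).
\end{proof}

\begin{Lem}[Local existence]\label{local}
Data in $C_b^\infty$ with range relatively compact in $\mathcal U$ generate a unique local smooth solution. It continues as long as its range stays in a compact set and $U_x,U_{xx}$ stay bounded. For a constant state $\bar U$,
\[
\|U(t)-\bar U\|_{\Hul}\le Ce^{Ct}\|U(0)-\bar U\|_{\Hul}
\]
as long as the right side is small.
\end{Lem}

\begin{proof}
Approximate the data locally by periodic data, for which local existence is classical. Lemma \ref{energy}(iii), with the supremum taken over $x_0$, gives uniform bounds on a common time interval and the continuation criterion. Part (i) gives convergence and uniqueness. The last claim follows from (i) with $V=\bar U$, together with (iii).
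\end{proof}

The next lemma is the periodic version of the classical theory of Kazhikhov and Shelukhin \cite{KS}. We include the argument for completeness.

\begin{Lem}\label{per}
Smooth periodic data with values in $\mathcal U$ generate a global solution. It converges exponentially, in every $C^k$, to the average $\bar U$ of the data. The convergence is uniform over compact sets of data.
\end{Lem}

\begin{proof}
Here integrals are over a period, and constants depend on the data. By Galilean invariance assume $\int u=0$. The conservation laws and the entropy balance give
\[
\int u^2\ls1,\qquad\int\theta\simeq1,\qquad D(t):=\int\Big(\frac{u_x^2}{v\theta}+\frac{\theta_x^2}{v\theta^2}\Big)\in L^1(dt).
\]
Let $\Psi_x=u$ with $\int\Psi v=0$, so that $|\Psi|\ls1$. Then $Y=ve^{-\Psi/\mu}$ solves
\[
\mu Y_t+\alpha Y=R\theta e^{-\Psi/\mu},\qquad \alpha(t)=\frac{\int(u^2+R\theta)}{\int v}\simeq1 .
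\]
We have ${\rm osc}\ln\theta\ls\sqrt D$ and ${\rm osc}\sqrt\theta\ls\sqrt{D\max v}$. Hence $\theta\gtrsim1$ when $D\le1$, and always $\theta\ls1+D\max v$. Gronwall's inequality now gives $v\simeq1$. Consequently $\|u\|_{L^\infty}^2\ls D$ and $1\ls\theta+D$.

Multiply the energy equation by $E-\bar E$, and the momentum equation by a large multiple of $u^3$. The remaining source is $\int\theta^2u^2\ls D\int\theta^2$. So $\int\theta^2\ls1$ and $\iint\theta_x^2\ls1$.

The function $\xi=\mu v_x/v-u$ solves $\xi_t=R\theta_x/v-p(\xi+u)/\mu$. Multiplying by $\xi$ gives $\int v_x^2+\iint(1+\theta)v_x^2\ls1$. Since $\theta^2\ls1+\int\theta_x^2$, it follows that $\iint p_x^2\ls1$. Now multiply the momentum equation by $u$ and by $u_{xx}$, and the temperature equation by $\theta_{xx}$. We obtain
\[
\int|U_x|^2+\iint\big(|U_x|^2+u_{xx}^2+\theta_{xx}^2\big)\ls1 .
\]
Moreover, the time derivatives of $\int\xi^2$, $\int u_x^2$ and $\int\theta_x^2$ have integrable upper bounds. The maximum principle gives $\theta\gtrsim(1+t)^{-1}$. So the solution is global and tends to $\bar U$ in $H^1$.

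Once $U-\bar U$ is small in $L^\infty$, we use the $H^k$ energy $\cE$ of the system linearized at $\bar U$. Moser's and Poincar\'e's inequalities give $\cE'+c_0\cE\ls\|(u_x,\theta_x)\|_{L^\infty}^2\cE$. The coefficient on the right is integrable, so $\cE$ decays exponentially. Uniformity follows from the same estimate for small data and from continuous dependence.
\end{proof}

\section{Proof of Theorem \ref{main}}

From now on the time variable is the age of the wave, so that $y=U(x,t)-\tU(x,t)$. Define
\[
m(t)=\sup_{x\in\R}\int_x^{x+t}|y(x',t)|^2dx',\qquad \bar m(t)=\frac{t^\beta}{\ln t}\quad(t\ge e^{2/\beta}),
\]
and extend $\bar m$ as a constant to smaller $t$. Then $\bar m$ is nondecreasing, and the sum of $\bar m(2^{-j}t)$ over $1\le2^j\le t$ is $O(\bar m(t))$. The logarithm ensures that $\bar m(\sqrt t)^2=o(\bar m(t))$.

\begin{Prop}[Constant states]\label{const}
Let $\tU\equiv\bar U$ be constant, $\beta\le\beta_0$ and $M>0$. There is $\varepsilon_0>0$ with the following property. Let $U(\cdot,0)=\bar U+\phi$, where $\phi\in C_b^\infty$ satisfies \eqref{prim} and $\|\phi\|_{\Hul}\le\varepsilon_0$. Then the solution is global, stays close to $\bar U$ in $C^2$, and $m(t)\ls\bar m(t)$.
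\end{Prop}

For the composite wave we start at a large time $T_*$ at which
\begin{equation}\label{I}
\|y(T_*)\|_{\Hul}\le T_*^{-2/5},\qquad\sup_x\int_x^{x+T_*}(|y|^2+|y_x|^2)(x',T_*)\,dx'\le1 .
\end{equation}
The a priori assumption is that, for $T_*\le t\le T$,
\begin{equation}\label{H}
|y|\le t^{-1/40},\qquad|U_x|+|U_{xx}|\le t^{-1/20},\qquad\|y\|_{\Hul}\le1,\qquad m(t)\le t^\beta .
\end{equation}

\begin{Prop}[A priori estimate]\label{apriori}
Let $\beta\le\beta_0$ and $C_0,\Lambda\ge1$, and let $T_*$ be large enough. Assume \eqref{I} and \eqref{H}. Assume also that for $T_*\le t\le T$,
\begin{equation}\label{F}
\int_I|y|^2dx\le C_0\bar m(t)\quad\text{for every interval }I\subset\{|x|\ge\Lambda t\}\text{ of length }t .
\end{equation}
Then \eqref{H} holds with all right sides halved.
\end{Prop}

Both propositions follow from the lemmas below. The symbol $o(\cdot)$ refers to $T_*\to\infty$, uniformly in $T\ge T_*$, with all other parameters fixed.

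\subsection{The energy does not focus}

\begin{Lem}\label{diss}
Assume \eqref{I} and \eqref{H}. For $T_*\le t\le T$ and $1\le L\le t/2$,
\[
\int_{\max(T_*,t-L)}^t\|y_x\|_\chi^2\,dt'\ls m^*:=1+\sup_{[T_*,t]}m .
\]
\end{Lem}

\begin{proof}
On $[\max(T_*,t/4),t]$, Lemma \ref{energy}(ii) gives $\cE_0'+c_0\|y_x\|_\chi^2\ls m^*/L$. In particular $\cE_0'+c_0\cE_0\ls m^*$. At the left end $\cE_0\ls t$, and $\cE_0\ls1$ if this end is $T_*$. Hence $\cE_0\ls m^*$ on $[\max(T_*,t/2),t]$. Now integrate the first inequality.
\end{proof}

\begin{Lem}\label{focus}
There is an absolute $\beta_0\in(0,\frac18)$ such that the following holds for $\beta\le\beta_0$ and large $T_*$. Under \eqref{I} and \eqref{H}, the first three bounds in \eqref{H} hold with the right sides halved.
\end{Lem}

\begin{proof}
It suffices to consider $t=T$ and one point $x_0$. Put
\[
a=T^{-1/40},\qquad L=a^{-9/2},\qquad J=[\max(T_*,T-L),T].
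\]
We write $X\pq Y$ if $X\ls T^{n\beta}Y$ with an absolute constant $n$. On $[T/2,T]$ all derivatives of $\tU$ that we use are $O(a^{20})$. The main task is to prove
\begin{equation}\label{goal}
|y(x_0,T)|\pq a^{9/8}.
\end{equation}

\emph{Step 1. Derivatives.} Use Lemma \ref{energy}(iii) with $b=2a^2$ and $1\le k\le10$. Since $\|y\|_\chi\pq1$, interpolation bounds $b^{k+1-j}\|\p^jU\|_\chi^2$ by a small multiple of $\|\p^{k+1}U\|_\chi^2$ plus a term $\pq b^{k+1}$. Hence
\[
\cE_k'+c_0b\,\cE_k\pq b^{k+1}\qquad\text{on }[\max(T_*,T/2),T].
\]
At the left end $\cE_k\ls L$, and $\cE_k\ls La^{32}\le b^k$ if this end is $T_*$. Thus $\cE_k\pq b^k$ on $J$. We now integrate Lemma \ref{energy}(iii) over $J$, inductively in $k$, starting from Lemma \ref{diss}. This gives
\begin{equation}\label{L2}
\sup_J\|\p^jU\|_\chi\pq a^j,\qquad\int_J\|\p^jU\|_\chi^2dt\pq a^{2j-2},\qquad1\le j\le10 .
\end{equation}
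Let $c_1=\max_\cK c$ and $Q=\{|x-x_0|\le(c_1+3)L\}$. Let $nQ$ denote the concentric dilates. On $4Q$, Sobolev's inequality yields
\begin{equation}\label{Linf}
|\p^jU|\pq a^{j+1/2},\qquad\int_J\|\p^jU\|_{L^\infty}^2dt\pq a^{2j-1},\qquad1\le j\le9 .
\end{equation}

There is $t_0\in J$ with $\|y_x(t_0)\|_\chi^2\pq1/L$. This follows from Lemma \ref{diss} if $|J|=L$. Otherwise take $t_0=T_*$. Therefore
\begin{equation}\label{good}
|y(\cdot,t_0)|\pq L^{-1/4}=a^{9/8}\qquad\text{on }4Q .
\end{equation}
On $4Q\times J$, the profile differs from $\bar U=\tU(x_0,T)$ by $O(La^{20})$. So we may replace $y$ by $U-\bar U$ in Steps 2--5. Time integrals are now over $[t_0,T]$.

Call a function $g$ \emph{negligible} if $\int\sup_Q|g|\,dt\pq a^{5/4}$. By \eqref{Linf}, $\p^jU$ is negligible for $4\le j\le9$, because $L^{1/2}a^{7/2}=a^{5/4}$. Moreover,
\begin{equation}\label{prod}
\int\sup_Q|\p^{j_1}U|\cdots|\p^{j_r}U|\,dt\pq a^{j_1+\dots+j_r-1}\qquad(r\ge2,\ 1\le j_i\le9).
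\end{equation}
So all such products except $|U_x|^2$ are negligible.

\emph{Step 2. The entropy.} With $d=\kappa/(c_pv)$ and $d_1=Rd/p$, the entropy equation reads
\begin{equation}\label{seq}
s_t=(ds_x+d_1p_x)_x+O(|U_x|^2).
\end{equation}
Put $S=s-\bar s+d_1u_x$. Since $p_x=-u_t+\mu(u_x/v)_x$, there is a smooth $d_2(U)$ with
\begin{equation}\label{Seq}
S_t-(dS_x)_x=(d_2u_{xx})_x+O(|U_x|^2+|U_x||U_{xx}|).
\end{equation}
By \eqref{L2} and $|U_x|+|U_{xx}|\ls a^2$, the following functions have squared space-time $L^2$ norm $\pq a^4$: the right side of \eqref{Seq}, its $x$-derivative, $d_xS_x$, $S_{xxx}$ and $(dS_x)_{xx}$. Also $\|S_x(t_0)\|_{L^2}^2\pq L^{-1}+a^4\pq a^4$. Multiply \eqref{Seq} by $(\omega^2S_x)_x$, where $\omega$ is a cutoff from $3Q$ to $4Q$. Then use Sobolev's inequality. On $3Q$ we obtain
\begin{equation}\label{Sx}
\sup_t\|S_x\|_{L^2}^2+\int\big(\|(S_{xx},S_t)\|_{L^2}^2+\|(S_{xx},S_t)\|_{L^\infty}^2\big)dt\pq a^4 .
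\end{equation}

Let $a_1=\sup_{3Q}|S(\cdot,t_0)|\pq a^{9/8}$ and $\Sigma=(\pm S-a_1)_+$. Multiply \eqref{Seq} by $\pm\omega^2\Sigma$, now with a cutoff from $2Q$ to $3Q$. Since $\Sigma\ls a$ and $\Sigma(t_0)=0$,
\[
\sup_t\|\omega\Sigma\|_{L^2}^2\ls\iint_{3Q}\big(a|U_x|^2+|U_{xx}|^2+L^{-2}\Sigma^2\big)\pq a .
\]
Together with \eqref{Sx}, this gives $\|\omega\Sigma\|_{L^\infty}^4\pq a^5$. Hence $|s-\bar s|(x_0,T)\pq a^{9/8}$.

\emph{Step 3. Corrected Riemann invariants.} Set
\[
W^\pm=e^{-(s-\bar s)/(4c_p)}\Big(u-\bar u\pm\int_{\bar p}^p\frac{dp'}{c(p',s)}\Big).
\]
This entropy weight is known from the inviscid theory, see \cite{CYZ}. The functions $(W^+,W^-,s)$ are coordinates near $\bar U$. At fixed $p$, $1/c$ is proportional to $e^{s/(2c_p)}$. A direct calculation therefore gives
\begin{equation}\label{Weq}
(\p_t\pm c\p_x)W^\pm=\mp\frac c{4c_p}W^\mp s_x+\nabla W^\pm\cdot(B(U)U_x)_x .
\end{equation}
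Insert $s_x=S_x-d_1u_{xx}+O(|U_x|^2)$ in the equation for $W^+$:
\[
(\p_t+c\p_x)W^+=b_0(U)\cdot U_{xx}+O(|W^-||S_x|+|U_x|^2).
\]

Let $r_+$ be the eigenvector of $f'$ for the eigenvalue $c$. Near $\bar U$ we have $\nabla W^+\cdot r_+\ne0$. So every smooth covector field can be written as $\nu\nabla W^++\alpha(c-f')$, with a smooth scalar $\nu$ and a smooth covector $\alpha$. Write $b_0$ in this way. At $\bar U$ the scalar is the acoustic diffusivity $(\mu+(\gamma-1)\kappa/c_p)/(2\bar v)$. Hence $\nu\ge c_0$.

For $j=1,2$ and any smooth covector field $\alpha$,
\[
(\p_t+c\p_x)(\alpha\cdot\p^jU)=\alpha(c-f')\p^{j+1}U+\alpha B\,\p^{j+2}U+\text{products as in \eqref{prod}}.
\]
Subtracting $\alpha\cdot U_x$ from $W^+$ thus reduces the second order term to $\nu W^+_{xx}$. It creates a linear third order term, which we decompose in the same way. We arrive at $W=W^+-\alpha\cdot U_x-\alpha_1\cdot U_{xx}$ and a smooth $\nu_1(U)$ such that
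\begin{equation}\label{nf}
\mathcal LW:=(\p_t+c\p_x-\nu\p_x^2-\nu_1\p_x^3)W=O(|W^-||S_x|+|U_x|^2)+\text{negligible}.
\end{equation}
Note that $|W-W^+|\ls a^2$.

\emph{Step 4. Barriers.} Let $(f_1,f_2,f_3,f_4)=(W^-,W^-_x,s_x,S_x)$. Let $N_i=\int_{-\infty}^x\omega f_i^2\,dx'$, where $\omega$ is a cutoff from $Q$ to $2Q$. We claim that on $Q$
\begin{equation}\label{Ni}
(\p_t+c\p_x)N_i\ge\frac c2f_i^2-\epsilon_i(t),\qquad\sup N_i+\int\epsilon_i\,dt\pq\begin{cases}a^{-5/4},&i=1,\\a^2,&i=2,3,\\a^4,&i=4.\end{cases}
\end{equation}
For $i=1,2,3$ we have $(\p_t+\lambda\p_x)f_i=e_i$, with $\lambda=-c,-c,0$ respectively. By \eqref{Weq} and \eqref{seq},
\[
e_1=O(a|U_x|+|U_{xx}|),\qquad e_2,e_3=O(|U_x|^2+a|U_{xx}|+|\p^3U|).
\]
So we can take $\epsilon_i=C\int_{2Q}\big((|U_x|+L^{-1})f_i^2+|f_ie_i|\big)dx$. By \eqref{L2}, $\int\epsilon_1\pq aL^{1/2}=a^{-5/4}$ and $\int(\epsilon_2+\epsilon_3)\pq a^2$. For $i=4$ we write
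\[
\p_tN_4=2\omega S_xS_t-2\int_{-\infty}^x(\omega S_x)_xS_t\,dx'
\]
and use Young's inequality and \eqref{Sx}. This proves \eqref{Ni}.

Put $\varkappa=a^{21/8}$ and
\[
N=\varkappa N_1+N_2+N_3+\varkappa^{-1}N_4,\qquad F=\varkappa f_1^2+f_2^2+f_3^2+\varkappa^{-1}f_4^2 .
\]
Then $0\le N\pq a^{11/8}$. On $Q$ we have $N_x=F\ls a^{11/8}$ and $|W^-||S_x|\le F$.

For any $\epsilon>0$, $|F_x|+|F_{xx}|$ is at most $\epsilon F$ plus $C_\epsilon$ times the correspondingly weighted sum of $f_{i,x}^2+f_{i,xx}^2$. That sum is negligible, by \eqref{prod} and by \eqref{Sx} for $\varkappa^{-1}S_{xx}^2$.

The function $F_{xxx}$ is negligible as well. Indeed, its terms with weight $\varkappa^{-1}$ are products of total order at least five, and $\varkappa^{-1}a^4=a^{11/8}$. The only term not covered by \eqref{prod} is $O(\varkappa a|\p^3U|)$, and it contributes $\varkappa a^{5/4}$. Consequently
\begin{equation}\label{LN}
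\mathcal LN\ge\frac c4F-\text{negligible}\qquad\text{on }Q .
\end{equation}

\emph{Step 5. Maximum principle.} Let $\Psi$ be smooth and nondecreasing, zero on $(-\infty,0]$, and equal to a large constant on $[1,\infty)$. For a large constant $K$ put
\[
G=\pm W-KN-H,\qquad H=a\Psi\Big(\frac{|x-x_0|+c_1(t-t_0)}L-c_1-1\Big).
\]
Then $H=0$ for $|x-x_0|\le L$, and $G<0$ within distance $L$ of $\p Q$. Also $H_t+cH_x\ge0$. The function $H_x^2$ and the higher $x$-derivatives of $H$ are negligible.

Consider a positive maximum point of $G(\cdot,t)$ on $Q$. Taylor's formula at distances $\pm r$ from this point gives
\[
|G_{xxx}|\le\frac3r|G_{xx}|+r\sup_Q|G_{xxxx}| .
\]
With $r$ a large constant, we get $\nu G_{xx}+\nu_1G_{xxx}\le C\sup_Q|G_{xxxx}|$. The right side is negligible.

Furthermore $G_x=0$ at this point. So, up to negligible terms, $(W^+_x)^2\ls K^2F^2\le F$, and hence $|U_x|^2\ls F$. By \eqref{nf} and \eqref{LN},
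\[
G_t\le CF-\frac c4KF+\text{negligible}\le\text{negligible}.
\]
Integrating in time and using \eqref{good}, we find $G(x_0,T)\pq a^{9/8}$. Thus $|W^+(x_0,T)|\pq a^{9/8}$. The reflection $(x,u)\mapsto(-x,-u)$ gives the same bound for $W^-$. Together with Step 2, this proves \eqref{goal}.

Since $x_0$ was arbitrary, we can interpolate between \eqref{goal} and \eqref{Linf} with $j=9$. This gives $|U_x|\pq a^{2+1/18}$ at time $T$. We also have $|U_{xx}|\pq a^{5/2}$ and $\|y\|_{\Hul}\pq a$. Each of these bounds gains a fixed power of $a$ over \eqref{H}. The gain absorbs $T^{n\beta}$ if $\beta_0$ is small.
\end{proof}

\subsection{Growth of the energy near a constant state}

We now prove Proposition \ref{const}. Fix a large $T_*$. By Lemma \ref{local}, choose $\varepsilon_0$ so that $\|y\|_{\Hul}\le T_*^{-2}$ on $[0,T_*]$. Then \eqref{I} holds. Assume \eqref{H} on $[T_*,T]$, with the last bound strengthened to $m\le\bar m$. By Lemma \ref{focus} and continuity, it suffices to prove
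\begin{equation}\label{half}
m(T)\le\tfrac12\bar m(T).
\end{equation}
We know that $|y|=o(1)$ on $[0,T]$. By Lemma \ref{diss},
\begin{equation}\label{cone}
m(t)+\sup_x\int_{t/2}^t\int_x^{x+t}|y_x|^2\ls\bar m(t),\qquad1\le t\le T .
\end{equation}

In this subsection $c$ is the sound speed at $\bar U$, and $\sigma=s-\bar s$. Let $l_\pm$ be left eigenvectors of $f'(\bar U)$ for $\pm c$, and let $z_\pm=l_\pm\cdot y$. By genuine nonlinearity we can normalize $l_+$ so that
\[
\mathcal Q:=l_+\cdot\big(f(U)-f(\bar U)-f'(\bar U)y\big)=z_+^2+k_1z_+z_-+k_2z_-^2+O(|\sigma||y|+|y|^3).
\]
The conservation law for $z_+$ provides a potential $Z$ with
\begin{equation}\label{Z}
Z_x=z_+,\qquad Z_t+cZ_x=-\mathcal Q+l_+B(U)y_x .
\end{equation}
As in Step 3 above, write $l_+B(\bar U)=\nu l_++\alpha(c-f'(\bar U))$ with $\nu>0$. Then
\begin{equation}\label{Zt}
(\p_t+c\p_x)(Z-\alpha\cdot y)=-\mathcal Q+\p_x\big(\nu z_++O(|y_x|)\big)+O(|y||y_x|).
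\end{equation}

The quadratic parts of $\eta(U|\bar U)$ and of its flux are $n_+z_+^2+n_-z_-^2+n_0\sigma^2$ and $c(n_+z_+^2-n_-z_-^2)$, with positive coefficients. Also $(\sigma^2)_t=\p_xO(|y||y_x|)+O(|y_x|^2)$. Hence, given $A_1,A_2\in\R$, a linear combination $e=O(|y|^2)$ of $\eta(U|\bar U)$ and $\sigma^2$ satisfies
\begin{equation}\label{eg}
e_t+ce_x=g_x+O(|y_x|^2),\qquad g=A_1z_-^2+A_2\sigma^2+O(|y|^3+|y||y_x|).
\end{equation}

The next lemma plays the role of the lower bound in the Hopf-Lax formula.

\begin{Lem}\label{hopf}
Let $\iota=\pm1$ and $0<\epsilon\le1$. Take $A_1=\iota k_2+\epsilon$, and take $A_2=A_2(\epsilon)$ large. Let $\Gamma(t)=\xi+ct$ and $X=x-\Gamma(t)$. Let $0\le t_1<t_2$ with $T_*\le t_2\le T$, and let $\delta\le1$, $\ell\le t_2$ satisfy $\delta\ell\ge t_2^{1/4}$. Suppose that on $[t_1,t_2]$,
\begin{equation}\label{conf}
|Z(x,t)-Z(\Gamma(t),t)|+\Big|\int_{\Gamma(t)}^xe\,dx'\Big|\le\frac\delta2|X|\qquad\text{for }|X|\ge\ell .
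\end{equation}
Then, for $T_*$ large,
\begin{multline*}
\iota Z(\Gamma(t_2),t_2)+\int_{t_1}^{t_2}g(\Gamma(t),t)\,dt\ge\inf_{|X|\le\ell}\iota Z(x,t_1)\\
-C_\epsilon\Big(\delta^2t_2+\ln t_2+\int_{|X|\le\ell}|y(x,t_1)|^2dx+\int_{t_1}^{t_2}\!\!\int_{|X|\le\ell}|y_x|^2dxdt\Big).
\end{multline*}
\end{Lem}

\begin{proof}
In this proof constants may depend on $\epsilon$. Put
\[
\Xi=\iota(Z-\alpha\cdot y)+\int_{\Gamma(t)}^xe\,dx'+\int_{t_1}^tg(\Gamma(t'),t')\,dt'+\delta\sqrt{1+X^2}.
\]
Then $\Xi_x=\iota z_++O(|y_x|+|y|^2+\delta)$. By \eqref{Zt} and \eqref{eg},
\[
\Xi_t+c\,\Xi_x=g-\iota\mathcal Q+\p_x\big(\iota\nu z_++O(|y_x|)\big)+O\Big(|y||y_x|+\Big|\int_{\Gamma(t)}^x|y_x|^2\Big|\Big).
\]
The choice of $A_1$ and $A_2$ gives
\[
g-\iota\mathcal Q\ge-C_\epsilon z_+^2+\frac\epsilon2(z_-^2+\sigma^2)-C_\epsilon(|y|^3+|y||y_x|).
\]

For a small $\nu_0=\nu_0(\epsilon)$, let
\[
I(t)=\int e^{-\Xi/\nu_0}dx,\qquad\rho=e^{-\Xi/\nu_0}/I,\qquad\langle q\rangle=\int\rho\,q\,dx .
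\]
Integration by parts gives $\langle q_x\rangle=\langle q\,\Xi_x\rangle/\nu_0$ and $\langle\Xi_x\rangle=0$. Hence the divergence term contributes at least
\[
\frac\nu{2\nu_0}\langle z_+^2\rangle-\frac{C_\epsilon}{\nu_0}\langle|y_x|^2+|y|^4+\delta^2\rangle .
\]
For $\nu_0$ small, this dominates $-C_\epsilon\langle z_+^2\rangle$. The remaining positive multiple of $\langle|y|^2\rangle$ absorbs the higher powers of $y$, since $|y|=o(1)$. Therefore
\begin{equation}\label{soft}
\frac d{dt}(-\nu_0\ln I)=\langle\Xi_t+c\,\Xi_x\rangle\ge-C_\epsilon\Big\langle\delta^2+|y_x|^2+\Big|\int_{\Gamma(t)}^x|y_x|^2\Big|\Big\rangle .
\end{equation}

Since $|\Xi_x|\ls1$, we have $I\gtrsim e^{-\Xi(x,t)/\nu_0}$ for every $x$. Thus $\rho\ls1$ and $-\nu_0\ln I\le\Xi(\Gamma(t),t)+C$. By \eqref{conf}, $\Xi\ge\Xi(\Gamma(t),t)+\delta|X|/4$ for $|X|\ge\ell$. In that region $\rho\ls e^{-\delta|X|/(4\nu_0)}$. So the last bracket in \eqref{soft} is
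\[
\ls\delta^2+t_2^{-1}+\int_{|X|\le\ell}|y_x|^2dx .
\]
For the same reason, $-\nu_0\ln I(t_1)\ge\inf_{|X|\le\ell}\Xi(x,t_1)-C\ln t_2$. Integrating \eqref{soft} proves the lemma.
\end{proof}

For a fixed $N\ge2$ and $q\ge0$ we write
\[
\mathcal A(q)=\sup_x\frac1T\int_{T/N}^T\int_x^{x+T}q\,dx'dt .
\]
By \eqref{cone}, $\mathcal A(|y|^2)\ls\bar m(T)$ uniformly in $N$, and $\mathcal A(|y_x|^2)\ls_N\bar m(T)/T$.

\begin{Lem}\label{sound}
For $0<\epsilon\le1$,
\[
\mathcal A(z_+^2+z_-^2)\le C(N^{-\beta}+\epsilon)\bar m(T)+C_\epsilon\mathcal A(\sigma^2)+o(\bar m(T)),
\]
where $C$ does not depend on $\epsilon$, $N$ or $M$.
\end{Lem}

\begin{proof}
We first show that
\begin{equation}\label{D}
\Delta(t):=\sup_x|Z(x,t)-Z(x-ct,0)|\ls\bar m(t),\qquad t\le T .
\end{equation}
For $t\le T_*$ this is clear from \eqref{Z}. For $t\ge T_*$ apply Lemma \ref{hopf} on $[t/2,t]$, with both signs $\iota$, and with $\epsilon=1$, $\ell=t$, $\delta=C(\bar m(t)/t)^{1/2}$. Condition \eqref{conf} follows from \eqref{cone}. Integrating \eqref{eg} over $X>0$ against a cutoff at scale $t$ shows that $|\int g(\Gamma(t'),t')dt'|\ls\bar m(t)$. With \eqref{prim} we obtain
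\[
\Delta(t)\le\Delta(t/2)+CMt^{\beta/2}+C\bar m(t).
\]
Since $Mt^{\beta/2}=o(\bar m(t))$, iteration gives \eqref{D}. In particular,
\begin{equation}\label{oscZ}
|Z(x,t)-Z(x',t)|\ls\bar m(T)(1+|x-x'|/T),\qquad t\le T .
\end{equation}

Thanks to \eqref{oscZ}, Lemma \ref{hopf} now applies on $[T/N,T]$ in a thin strip. We take $\iota=1$, $\delta=T^{-1/2}$ and $\ell=T^{3/4}$. By \eqref{D} and \eqref{prim}, the infimum in the lemma is at least
\[
Z(\Gamma(T/N),T/N)-C\bar m(T/N)-o(\bar m(T)).
\]
By \eqref{Z}, the increment of $Z$ along $\Gamma$ is the integral of $-\mathcal Q+O(|y_x|)$.

Let $\omega\ge0$ be a cutoff from $[-1,1]$ to $[-2,2]$, and average in $\xi$ with the weight $T^{-1}\omega((\xi-\xi_0)/T)$. Write
\[
[q]=\frac1T\int_{T/N}^T\int\omega\Big(\frac{x-ct-\xi_0}T\Big)q\,dxdt .
\]
The two integrals over the strip average to $O_N(\ell\,\bar m(T)/T)$. Also $[|y_x|]\ls_N\bar m(T)^{1/2}$. Hence $[\mathcal Q-g]\le C\bar m(T/N)+o(\bar m(T))$. The terms $k_2z_-^2$ cancel in $\mathcal Q-g$, and $[|y|^3+|y||y_x|]=o(\bar m(T))$. So
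\begin{equation}\label{almost}
[z_+^2+k_1z_+z_-]\le C\bar m(T/N)+C\epsilon[|y|^2]+C_\epsilon[\sigma^2]+o(\bar m(T)).
\end{equation}

It remains to remove the cross term. We have $\p_tz_-+\p_x(g_--cz_-)=0$ with $g_-=O(|y|^2+|y_x|)$. For $Y=Z-Z(\xi_0,0)$ this gives
\[
(Yz_-)_t+\big(Y(g_--cz_-)\big)_x=-2cz_+z_-+O(|y|^3+|y||y_x|).
\]
On the support of the weight, $|Y|\ls\bar m(T)$. After integration by parts, the left side contributes $O_N(\bar m(T)^{3/2}T^{-1/2})$ to $[\,\cdot\,]$. Thus $[z_+z_-]=o(\bar m(T))$. Taking the supremum over $\xi_0$ in \eqref{almost} proves the bound for $z_+$. Reflection gives it for $z_-$.
\end{proof}

\begin{Lem}\label{entropy}
$\mathcal A(\sigma^2)=o(\bar m(T))$.
\end{Lem}

\begin{proof}
Freeze $d$ and $d_1$ in \eqref{seq} at $\bar U$. Then $S=\sigma+d_1u_x$ satisfies
\begin{equation}\label{heat}
S_t-dS_{xx}=O(|y_x|^2)+\p_xO(|y||y_x|)+\p_x^2O(|y_x|).
\end{equation}
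Let $K_t$ be the heat kernel of $\p_t-d\p_x^2$, and fix $\epsilon_1\in(0,1)$. By Poincar\'e's inequality,
\begin{equation}\label{poin}
\mathcal A\big(|\sigma-K_{\epsilon_1T}*\sigma|^2\big)\ls_N\epsilon_1\bar m(T).
\end{equation}
For $t\in[T/N,T]$ we represent $K_{\epsilon_1T}*S(t)$ by Duhamel's formula, starting from the time $\sqrt T$. From here on, constants may depend on $N$ and $\epsilon_1$. Every kernel $K$ that occurs satisfies
\[
|\p^jK|\ls T^{-j/2}\bar K\quad(j\le2),\qquad\bar K=T^{-1/2}e^{-|x|/\sqrt T}.
\]
We estimate root mean squares over intervals of length $T$.

\emph{The sources.} Their contribution is bounded by
\[
\int_{\sqrt T}^T\bar K*\big(|y_x|^2+T^{-1}|y|^2+T^{-1}|y_x|\big)dt .
\]
Consider the first two terms on a dyadic time interval of size $t'\in[\sqrt T,T]$. By \eqref{cone}, they have mass $O(\bar m(t'))$ over each interval of length $t'$. Their contribution is therefore $O(\bar m(t')/\sqrt T)$ pointwise, and $O(\bar m(t')/t')$ on average. Its root mean square is $O(\bar m(t')t'^{-1/2}T^{-1/4})$. The sum over $t'$ is $O(\bar m(\sqrt T)T^{-1/2})$. The third term contributes $O(\bar m(T)^{1/2}T^{-1})$.

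\emph{The correction $d_1u_x$.} At the times $\sqrt T$ and $t$ it contributes $|K*u_x|\ls T^{-1/2}$.

\emph{The term $K*\sigma(\sqrt T)$.} Write $\sigma=z_0+O(|y|^2)$ with $z_0=\nabla s(\bar U)\cdot y$. Then $\p_tz_0=\p_xO(|y|^2+|y_x|)$. By \eqref{cone} and \eqref{prim},
\begin{align*}
|K*\sigma(\sqrt T)|&\ls\bar K*|y(\sqrt T)|^2+T^{-1/2}\int_0^{\sqrt T}\bar K*(|y|^2+|y_x|)\,dt+|K*z_0(0)|\\
&\ls T^{-1/2}\big(\bar m(\sqrt T)+MT^{\beta/4}\big).
\end{align*}

Altogether,
\[
\mathcal A(|K_{\epsilon_1T}*\sigma|^2)\ls\bar m(\sqrt T)^2+M^2T^{\beta/2}=o(\bar m(T)).
\]
Since $\epsilon_1$ in \eqref{poin} is arbitrary, the lemma follows.
\end{proof}

Lemma \ref{energy}(i), with $V=\bar U$ and $L=T$, bounds $m(T)$ by a time average over $[T/2,T]$. Thus $m(T)\ls\mathcal A(|y|^2)$. By Lemmas \ref{sound} and \ref{entropy},
\[
m(T)\le C(N^{-\beta}+\epsilon)\bar m(T)+o(\bar m(T)).
\]
Choose $N$ large and $\epsilon$ small, and then $T_*$ large. This gives \eqref{half}, and Proposition \ref{const} is proved.

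\subsection{The energy inside the wave pattern}

The coefficient of $t^{-1}\cG|y|^2$ in \eqref{rel} is not small when the contact wave is strong. The following lemma takes the place of the heat kernel inequality of \cite{HLM}.

\begin{Lem}\label{contact}
Under \eqref{I} and \eqref{H},
\[
\int_{\max(T_*,T/2)}^T\frac1t\int\cG|y|^2dxdt=o(T^\beta).
\]
\end{Lem}

\begin{proof}
Fix $N\ge2$ and put $t_1=\max(T_*,T/N)$. Double integrals are over $t_1\le t\le T$, $|x|\le2T$. By \eqref{H} and Lemmas \ref{prof} and \ref{diss},
\[
\iint|y|^2\ls_NT^{1+\beta},\qquad\iint|y_x|^2\ls_NT^\beta,\qquad\iint\mathcal D^2\ls_NT^{1/2},
\]
where $\mathcal D=|y_x|+|\tU_x|$.

\emph{The acoustic part.} Both $\pi_t+\tilde c^2\psi_x$ and $\psi_t+\pi_x$ have the form
\[
\p_xO(\mathcal D)+O(\mathcal D^2+|y||y_x|+t^{-1}|y|+h).
\]
Let $\mathfrak w=\omega(x/T)\exp(K_1\arctan(x/\sqrt T))$, with $\omega$ a cutoff from $[-1,1]$ to $[-2,2]$. Then
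\[
\frac d{dt}\int\mathfrak w\pi\psi\,dx=\frac12\int\big((\mathfrak w\tilde c^2)_x\psi^2+\mathfrak w_x\pi^2\big)dx+\text{error}.
\]
Since $|y|=o(1)$, the three bounds above show that the time integral of the error is $o(T^{\beta+1/2})$. Take $K_1=K_1(N)$ large. By Lemma \ref{prof}(ii), both $(\mathfrak w\tilde c^2)_x$ and $\mathfrak w_x$ are then at least a positive multiple of $T^{-1/2}\omega(x/T)(1+x^2/T)^{-1}$, minus $C_N/T$. Hence
\begin{equation}\label{mor}
\frac1T\iint_{|x|\le T}\frac{\pi^2+\psi^2}{1+x^2/T}\,dxdt=o(T^\beta).
\end{equation}

\emph{The thermal part.} Let $\mathfrak g=(p^o/p)^{(\gamma-1)/\gamma}$ and $q=\kappa\theta_x/v$. The potential temperature $\mathfrak g\theta$ satisfies
\[
c_p(\mathfrak g\theta)_t=(\mathfrak gq)_x-\mathfrak g_xq+\mu\mathfrak gu_x^2/v,\qquad q=\frac{\kappa p}R\big(\ln(\mathfrak g\theta)-\ln\mathfrak g\big)_x .
\]
We write $\mathfrak g_xq=\mathfrak g_x(q-\tilde q)+((\mathfrak g-1)\tilde q)_x-(\mathfrak g-1)\tilde q_x$ and use Lemma \ref{prof}(iv). On $|x|\le c_0t$, up to exponentially small terms, $\vartheta=\mathfrak g\theta-\Theta$ solves
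\begin{multline}\label{pot}
\vartheta_t=a_0(\vartheta/\Theta)_{xx}+\p_x^2O(|\pi|+|y|^2)+\p_xO(t^{-1/2}|\pi|+|y||y_x|)\\
+O\big(t^{-1}(|\pi|+|y|^2)+|y_x|^2+t^{-2}\big).
\end{multline}

Fix $K\ge1$, $\epsilon_1\in(0,1)$ and $t\in[\max(T_*,T/2),T]$. Let $\varphi$ solve $\varphi_t+(a_0/\Theta)\varphi_{xx}=0$ on $[t_1,t]$. Its terminal value is a standard bump of height one and width $\epsilon_1\sqrt T$, centred in $|x|\le K\sqrt T$. Comparison with $e^{C(t-t')/T}/\cosh(x/\sqrt T)$ gives $|\varphi|\ls_Ke^{-|x|/\sqrt T}$, uniformly in $N$. Parabolic regularity gives $|\p^j\varphi|\ls_{K,\epsilon_1,N}T^{-j/2}e^{-|x|/\sqrt T}$ for $j\le2$.

Test \eqref{pot} with $\varphi$. The region $|x|\ge c_0t_1/2$ can be cut off at an exponentially small cost. By \eqref{mor}, the terms linear in $\pi$ contribute $o(T^{1/4+\beta/2})$. The other errors contribute $O(T^\beta)$. The term at time $t_1$ is $\ls_KT^{1/4}m(t_1)^{1/2}$, and $m(t_1)\le\max(1,N^{-\beta}T^\beta)$. Thus
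\[
\Big|\int\vartheta\varphi\,dx\Big|(t)\le\big(C_KN^{-\beta/2}+o(1)\big)T^{1/4+\beta/2}.
\]
This bounds the averages of $\vartheta$ at the scale $\epsilon_1\sqrt T$. We also have $|\vartheta_x|\ls|y_x|+t^{-1/2}|y|$, up to an exponentially small term. So Poincar\'e's inequality yields
\[
\frac1T\int_{\max(T_*,T/2)}^T\int_{|x|\le K\sqrt T}\vartheta^2\le\big(C\epsilon_1^2+C_{K,\epsilon_1}N^{-\beta}+o(1)\big)T^\beta .
\]
In this region $(\vartheta,\pi,\psi)$ controls $y$. The region $|x|\ge K\sqrt T$ contributes at most $Ce^{-c_0K^2}T^\beta$ to the integral in the lemma. We conclude by choosing $K$, $\epsilon_1$ and $N$, in this order.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
By Lemma \ref{focus}, only $m(T)$ remains to be estimated. Let $\omega$ be a cutoff from $|\xi|\le\Lambda+1$ to $|\xi|\le\Lambda+2$. Multiply \eqref{rel} by $\omega(x/t)$ and use \eqref{F}:
\[
\frac d{dt}\int\omega\,\mathfrak e\,dx\ls\frac{\bar m(t)}t+\frac1t\int_{|x|\le(\Lambda+2)t}|y_x|^2dx+t^{-1-1/40}+\frac1t\int\cG|y|^2dx .
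\]
Here the constant depends on $C_0$ and $\Lambda$. Integrate over dyadic time intervals, using \eqref{I} and Lemmas \ref{diss} and \ref{contact}. We get $\int_{|x|\le(\Lambda+1)T}|y(x,T)|^2dx=o(T^\beta)$. Together with \eqref{F}, this gives $m(T)=o(T^\beta)$.
\end{proof}

\subsection{Completion of the proof}

The data \eqref{data} are now prescribed at time $\tau$. Put $t_*=\ln^2\tau$ and $T_*=\tau+t_*$. In this subsection constants may depend on $M$, $\mathfrak B$ and $\cP$, but not on $\tau$.

\emph{The initial layer.} For each $x_0$, let $P\in\cP$ be given by \eqref{near}. Let $V^{x_0}$ be the periodic solution with data $\tU(x_0,\tau)+P$ at time $\tau$. For large $\tau$ these data lie in a fixed compact set. By Lemma \ref{per},
\begin{equation}\label{Vdec}
\|V^{x_0}(t)-\tU(x_0,\tau)\|_{C^k}\ls_ke^{-c_0(t-\tau)} .
\end{equation}
Let $\cK$ be a compact convex neighbourhood in $\mathcal U$ of all their values.

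Suppose that on a subinterval $[\tau,t]$ of $[\tau,T_*]$,
\begin{equation}\label{boot}
\sup_{x_0}\|U-V^{x_0}\|_{C^2([x_0-1,x_0+1])}\le b_*,
\end{equation}
where $b_*$ is a small constant. Then $\|U\|_{H^{100}_{\rm ul}}\ls1$ there. Indeed, on an initial interval of fixed length we use Lemma \ref{energy}(iii) and Gronwall's inequality. Afterwards $U_x$ and $U_{xx}$ are small by \eqref{Vdec}, and the same lemma with interpolation gives $\cE_k'+c_0\cE_k\ls1$.

Apply Lemma \ref{energy}(i) with $V=V^{x_0}$ and $L=t_*$. By \eqref{Vdec}, the Gronwall factor is bounded on $[\tau,T_*]$. Choose $\varepsilon$ so small that $\|\phi-P\|_\chi^2\le\tau^{-3}$. Then
\begin{equation}\label{close}
\|U-V^{x_0}\|_\chi^2\ls t_*^2\int\chi^{1/2}|\tU_x(x,\tau)|^2dx+\tau^{-3}\ls t_*^3\tau^{-1}.
\end{equation}
By interpolation, $\|U-V^{x_0}\|_{H^{11}(x_0-1,x_0+1)}\ls\tau^{-0.44}$. This improves \eqref{boot}, so the solution exists up to $T_*$. With \eqref{Vdec} and Lemma \ref{prof}(i), it also gives the first bound in \eqref{I}.

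Next, integrate the first inequality in \eqref{close} in $x_0$ over an interval of length $T_*$. With \eqref{Vdec} and the $L^2$ bound in Lemma \ref{prof}(i), we get $m(T_*)\ls t_*^3\tau^{-1/2}$. Interpolation with the $H^{100}_{\rm ul}$ bound gives the second bound in \eqref{I}.

\emph{The far fields.} Let $U^\pm$ be the solutions with data $U_\pm+\phi$ at time $\tau$. The preceding argument applies with $\tU$ replaced by $U_\pm$. It yields
\[
\|U^\pm(t)-U_\pm\|_{\Hul}\ls e^{-c_0(t-\tau)}+\tau^{-1}\qquad\text{on }[\tau,T_*].
\]
So the time integral of $f(U^\pm)-f(U_\pm)-B(U^\pm)U_x^\pm$ over $[\tau,T_*]$ is bounded, uniformly in $x$ and $\tau$. By conservation, $U^\pm(T_*)-U_\pm$ satisfies \eqref{prim} with $M+C$ in place of $M$. Its size is $O(\tau^{-1})$. Hence, for large $\tau$, Proposition \ref{const} applies from time $T_*$ on. Here it is essential that $M$ is arbitrary in that proposition.

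We conclude that $U^\pm$ is global, that its first two derivatives are bounded, and that
\begin{equation}\label{farm}
\sup_x\int_x^{x+t}|U^\pm-U_\pm|^2dx'\ls\bar m(t),\qquad t\ge T_* .
\end{equation}
For $t\ge2T_*$ this is Proposition \ref{const}. For $t\le2T_*$ it follows from Lemma \ref{energy}(i) with $V=U_\pm$ and $L=T_*$.

Finally, compare $U$ with $V=U^\pm$ by Lemma \ref{energy}(i), with a fixed large $L$. By Lemma \ref{prof}(iv), as long as $U$ stays in $\cK$,
\[
\|U-U^\pm\|_\chi^2\ls e^{Ct-|x_0|/L}\qquad\text{for }\pm x_0\ge0 .
\]
Together with \eqref{farm} and Lemma \ref{prof}(iv), this gives \eqref{F}, with $C_0$ and $\Lambda$ independent of $\tau$.

\emph{Continuation.} By \eqref{I}, the inequalities \eqref{H} are strict at $T_*$. By Proposition \ref{apriori} and Lemma \ref{local}, the solution is global and \eqref{H} holds for all $t\ge T_*$. This proves \eqref{rate1} and \eqref{rate2}, and completes the proof of Theorem \ref{main}.\qed

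\begin{proof}[Proof of Corollary \ref{qp}]
Let $\omega_0\in\mathbb Q^d$ satisfy $k\cdot\omega_0\ne0$ for each of the finitely many $k$ in the spectrum of $P$. Such vectors are dense. The set
\[
\cP=\{P(\omega_0\,\cdot+\vartheta):\vartheta\in\mathbb T^d\}
\]
is admissible. For $\omega$ near $\omega_0$, the functions $P(\omega x+\vartheta)$ lie in a fixed $\mathfrak B$ and have uniformly bounded primitives. Take $\tau$ and $\varepsilon$ from Theorem \ref{main}. Matching the phases at $x_0$, we see that \eqref{near} holds when $|\omega-\omega_0|\le c_0\varepsilon^2$. Let $\Omega$ be the union of the resulting open neighbourhoods.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weak}]
All constants above are uniform for Riemann data near $(U_+,U_+)$. So one pair $(\tau,2\varepsilon)$ serves for all such data, with $M+1$ in place of $M$ and a larger $\mathfrak B$. For this $\tau$, the difference $\tU(\cdot,0)-\tU(\cdot,\tau)$ is $O(\delta_0)$ in $L^1$ and in every $C^k$. For small $\delta_0$ it can therefore be included in $\phi$. By Lemma \ref{prof}(i), replacing $\tU(\cdot,t+\tau)$ by $\tU(\cdot,t)$ does not affect \eqref{rate1} and \eqref{rate2}.
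\end{proof}

\begin{thebibliography}{99}
\bibitem{CZ} L. Chang, Q. Zhao, Strong-weak viscous shocks under large perturbations: integrable data and nonintegrable quasiperiodic far fields, arXiv:2612.22306.
\bibitem{CYZ} G. Chen, R. Young, Q. Zhang, Shock formation in the compressible Euler equations and related systems, J. Hyperbolic Differ. Equ. 10 (2013).
\bibitem{DP} C. J. van Duyn, L. A. Peletier, A class of similarity solutions of the nonlinear diffusion equation, Nonlinear Anal. 1 (1977).
\bibitem{Glimm} J. Glimm, Solutions in the large for nonlinear hyperbolic systems of equations, Comm. Pure Appl. Math. 18 (1965).
\bibitem{GL} J. Glimm, P. D. Lax, Decay of solutions of systems of nonlinear hyperbolic conservation laws, Mem. Amer. Math. Soc. 101 (1970).
\bibitem{Hopf} E. Hopf, The partial differential equation $u_t+uu_x=\mu u_{xx}$, Comm. Pure Appl. Math. 3 (1950).
\bibitem{HLM} F. Huang, J. Li, A. Matsumura, Asymptotic stability of combination of viscous contact wave with rarefaction waves for one-dimensional compressible Navier-Stokes system, Arch. Ration. Mech. Anal. 197 (2010).
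\bibitem{HMX} F. Huang, A. Matsumura, Z. Xin, Stability of contact discontinuities for the 1-D compressible Navier-Stokes equations, Arch. Ration. Mech. Anal. 179 (2006).
\bibitem{HW} F. Huang, T. Wang, Stability of superposition of viscous contact wave and rarefaction waves for compressible Navier-Stokes system, Indiana Univ. Math. J. 65 (2016).
\bibitem{HXY} F. Huang, L. Xu, Q. Yuan, Asymptotic stability of planar rarefaction waves under periodic perturbations for 3-d Navier-Stokes equations, Adv. Math. 404 (2022).
\bibitem{HY} F. Huang, Q. Yuan, Stability of large-amplitude viscous shock under periodic perturbation for 1-d isentropic Navier-Stokes equations, Comm. Math. Phys. 387 (2021).
\bibitem{KVW} M.-J. Kang, A. Vasseur, Y. Wang, Time-asymptotic stability of generic Riemann solutions for compressible Navier-Stokes-Fourier equations, arXiv:2306.05604.
\bibitem{Kato} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, Arch. Ration. Mech. Anal. 58 (1975).
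\bibitem{Kaw} S. Kawashima, Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics, Thesis, Kyoto University, 1983.
\bibitem{KS} A. V. Kazhikhov, V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, J. Appl. Math. Mech. 41 (1977).
\bibitem{LL} J. Li, Z. Liu, Stability and optimal decay of viscous contact waves under large perturbations, arXiv:2611.11528.
\bibitem{LWX} L. Liu, D. Wang, L. Xu, Asymptotic stability of the combination of a viscous contact wave with two rarefaction waves for 1-D Navier-Stokes equations under periodic perturbations, arXiv:2205.13161.
\bibitem{MN} A. Matsumura, K. Nishihara, Asymptotics toward the rarefaction waves of the solutions of a one-dimensional model system for compressible viscous gas, Japan J. Appl. Math. 3 (1986).
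\bibitem{NYZ} K. Nishihara, T. Yang, H. Zhao, Nonlinear stability of strong rarefaction waves for compressible Navier-Stokes equations, SIAM J. Math. Anal. 35 (2004).
\bibitem{WZ} H. Wang, R. Zhang, Global stability of superposition of viscous contact wave and rarefaction waves for compressible Navier-Stokes system with temperature-dependent transport coefficients and large data, arXiv:2609.24700.
\bibitem{XYY} Z. Xin, Q. Yuan, Y. Yuan, Asymptotic stability of shock profiles and rarefaction waves under periodic perturbations for 1-d convex scalar viscous conservation laws, Indiana Univ. Math. J. 70 (2021).
\bibitem{YY} Q. Yuan, Y. Yuan, Periodic perturbations of a composite wave of two viscous shocks for 1-D full compressible Navier-Stokes equations, arXiv:2012.13934.
\end{thebibliography}

\end{document}
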